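# A short proof of conservativity and of zero area for wandering continua in Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim proved that a rational or entire map is conservative on every forward-invariant measurable subset of its Julia set on which it is injective, assuming bounded orbits if the map is of infinite type. He also showed that such a set lies in the postsingular set up to measure zero, and that wandering continua in the Julia set of a finite-type entire function have zero area. We prove these results at full strength from textbook complex analysis. One estimate on a punctured disc treats all classes of maps at once. We do not use the Gauss–Bonnet theorem, density of periodic points, Koebe distortion, Lebesgue density points, or any no-wandering-domain theorem.

## 1. Introduction

Let $f\colon M\to M$ be a rational map of degree at least two ($M=\widehat{\mathbb C}$) or a non-affine entire function ($M=\mathbb C$). For affine maps the statements below are trivial.

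Write $J(f)$ for the Julia set and $S(f)\subset M$ for the set of singular values, so that $f$ is a covering over $M\setminus S(f)$. The postsingular set $P(f)$ is the closure in $M$ of $\bigcup_{n\ge0}f^n(S(f))$. The map is of *finite type* if $S(f)$ is finite, and of *infinite type* otherwise. A set $K$ is *wandering* if the sets $f^n(K)$, $n\geq 0$, are pairwise disjoint. *Null* means of zero Lebesgue measure.

We prove the two main theorems of Lim [Lim].

**Theorem 1 (conservativity).** *Let $E\subset J(f)$ be measurable, with $f(E)\subset E$ and $f$ injective on $E$. If $f$ is of infinite type, assume that every point of $E$ has a bounded orbit. Then:*

1. *for every measurable $X\subset E$, the set $X\setminus\bigcup_{n\ge1}f^n(X)$ is null;*
2. *almost every point of $E$ is recurrent;*
3. *almost every point of $E$ lies in $P(f)$.*

**Theorem 2 (wandering continua).** *If $f$ is entire and of finite type, then every wandering continuum in $J(f)$ is null.*

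### Previous proofs

For rational maps, part (1) goes back to Sullivan's quasiconformal argument [Su]. The shortest known proofs use Ye's hyperbolic area method [Ye], which was applied to subsets of Julia sets in [PRW], [Pe] and [Lim]. One punctures the sphere at finitely many periodic points. The Gauss–Bonnet theorem then bounds the area gained by also removing $S(f)$.

In infinite type, Gauss–Bonnet is supplemented by a second, local estimate. This is due to Prochorov, Rempe and Waterman [PRW, §3] and, independently, to Drach, Pardo-Simón and Učakar [DPU, §2]. Lim treats the rational, finite-type entire and infinite-type cases in turn. For the last he imports Lemma 2.4, Theorem 3.1 and Lemmas 4.1–4.2 of [PRW].

Lim proves part (3) through an "ergodic or attracting" lemma, using density points and Koebe distortion. He reduces Theorem 2 to Theorem 1 through several lemmas and a proposition, which rely on the no-wandering-domain theorem.

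### What is new

The theorems are Lim's, and the cancellation of areas in part (1) is Ye's. There are three simplifications.

- **One estimate replaces two, and covers every case.** Lemma 4 adapts the subharmonicity argument of [DPU, Lemma 2.3] and [PRW, §3] to a *punctured* disc, by inserting a factor $|z|$. It then handles critical values, asymptotic values, infinity and localization together. Gauss–Bonnet is no longer needed, and the type of $f$ affects only the choice of a finite cover.
- **Part (3) follows from a one-line inequality for a first-return map.** It uses the same criterion for null sets as part (1). No attraction lemma or distortion estimate is needed.
- **Theorem 2 needs no information about Fatou components.** We show directly that the filled images of a wandering continuum are pairwise disjoint.

The proof also allows a weaker hypothesis in Theorem 1; see Section 5.

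## 2. Two lemmas on hyperbolic area

An open set $\Omega\subset\widehat{\mathbb C}$ is *hyperbolic* if it omits at least three points. Let $\omega_\Omega=\lambda_\Omega^2\,dx\,dy$ be its hyperbolic area form, defined on each component, and write $\omega_\Omega(A)=\int_A\omega_\Omega$. Besides the theorems of Montel and Hurwitz, we use the following standard facts; see [Mi, §§2–3] and [Ra, §§3.6–3.7].

- **Schwarz–Pick.** If $g\colon U\to V$ is a holomorphic map of hyperbolic sets, then $g^*\omega_V\le\omega_U$, with equality if $g$ is a covering. In particular $\omega_V\le\omega_U$ on $U$ if $U\subset V$.
- **Curvature.** $\Delta\log\lambda_\Omega=\lambda_\Omega^2$.
- **Finite area.** A hyperbolic set with finite complement has finite area. This follows by comparing it, near each puncture, with a punctured disc.
- **Removable singularities.** A function that is subharmonic off a finite set, and bounded above near that set, extends subharmonically. Its distributional Laplacian is then a positive measure.

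Off a countable set, $f$ is a local diffeomorphism. Hence images and preimages of measurable sets are measurable, and those of null sets are null. Also $\int_Yf^*\alpha=\int_{f(Y)}\alpha$ for every area form $\alpha\ge0$, provided $f$ is injective on the measurable set $Y$.

The first lemma is standard; compare [PRW, Lemma 2.4].

**Lemma 3.** *Let $\Omega_1\supset\Omega_2\supset\cdots$ be hyperbolic open sets. Let $A\subset\bigcap_n\Omega_n$ be measurable and disjoint from the interior of $\bigcap_n\Omega_n$. If $\sup_n\omega_{\Omega_n}(A)<\infty$, then $A$ is null.*

*Proof.* By monotone convergence, it suffices to show that $\lambda_{\Omega_n}(z)\to\infty$ for $z\in A\cap\mathbb C$. Let $\pi_n\colon\mathbb D\to\Omega_n$ be a universal covering of the component containing $z$, with $\pi_n(0)=z$. Then $\lambda_{\Omega_n}(z)=2/|\pi_n'(0)|$.

If these numbers are bounded, Montel's theorem gives a subsequence of $(\pi_n)$ with a nonconstant limit $\pi$. By Hurwitz's theorem, each point of $\pi(\mathbb D)$ lies in infinitely many $\Omega_n$, hence in all of them. But $\pi(\mathbb D)$ is a neighbourhood of $z$, a contradiction. ∎

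For a spherical disc $D$, let $D^*$ be $D$ without its centre, and let $D'$ be the concentric open disc of half the radius.

**Lemma 4.** *Fix a disc $D$ and a three-point set $T\subset\widehat{\mathbb C}$. There is a constant $C$ such that, for every finite set $Q\supset T$,*
$$\int_{D'}\bigl(\omega_{D^*\setminus Q}-\omega_{\widehat{\mathbb C}\setminus Q}\bigr)\le C .$$

*Proof.* After a Möbius change of coordinate, $D^*=\mathbb D^*=\{0<|z|<1\}$. Let $\sigma$ and $\lambda$ be the hyperbolic densities of $\mathbb D^*\setminus Q$ and $\widehat{\mathbb C}\setminus Q$.

Given $z\in\mathbb D^*\setminus Q$, take a universal covering $\pi\colon\mathbb D\to\widehat{\mathbb C}\setminus Q$ with $\pi(0)=z$. The holomorphic maps $\mathbb D\to\widehat{\mathbb C}\setminus T$ form a normal family, so their spherical derivatives are uniformly bounded on $\frac12\mathbb D$. Hence there is $c\in(0,1)$, depending only on $T$, such that
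$$\pi(t\mathbb D)\subset\mathbb D^*\setminus Q\qquad\text{for } t=c|z|(1-|z|).$$
Schwarz–Pick gives $\lambda(z)\le\sigma(z)\le\lambda(z)/t$. Thus the function $u=\log(|z|\sigma/\lambda)$ satisfies, on $\mathbb D^*\setminus Q$,
$$\log|z|\ \le\ u\ \le\ \log\frac1{c(1-|z|)},\qquad\qquad \Delta u=\sigma^2-\lambda^2\ge0. \tag{2.1}$$
In particular, $u$ extends subharmonically to all of $\mathbb D$.

Fix a function $\chi\in C_c^\infty(\mathbb D)$ with $\chi\ge0$ and $\chi=1$ on $D'$. Then
$$\int_{D'}(\sigma^2-\lambda^2)\,dx\,dy\ \le\ \int\chi\,d(\Delta u)\ =\ \int u\,\Delta\chi\,dx\,dy .$$
The support of $\Delta\chi$ is a compact subset of $\mathbb D^*$. There, (2.1) bounds $|u|$ independently of $Q$. ∎

## 3. Proof of Theorem 1

### Part (1)

Put $A=X\setminus\bigcup_{n\ge1}f^n(X)$ and $Y=\bigcup_{n\ge0}f^n(A)$. Then $f$ is injective on $Y$, and
$$Y=A\sqcup f(Y).$$
The same holds if $A$ is replaced by a subset. In infinite type, $A$ is the union over $R\in\mathbb N$ of the sets $\{z\in A:\sup_n|f^n(z)|\le R\}$, so in that case we may assume that $Y$ is bounded. Let $T=\{0,1,2\}$.

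**A finite cover.** There are finitely many discs $D_i$ and open sets $U_i$ such that

- (a) $f\colon U_i\to D_i^*$ is a covering, and $D_i^*\cap f(T)=\emptyset$;
- (b) the sets $U_i\cap f^{-1}(D_i')$ contain all but countably many points of $Y$.

In finite type, each point of the sphere is the centre of a disc $D$ such that $D^*$ misses $S(f)\cup f(T)\cup\{\infty\}$. Take $U=f^{-1}(D^*)$. Finitely many of the discs $D'$ cover the sphere.

If $Y$ is bounded, let $a\in\overline Y$. In local coordinates at $a$ and $f(a)$, the map is $z\mapsto z^d$. So there are an open set $V\ni a$ and a small disc $D$ centred at $f(a)$ such that $U=V\setminus\{a\}$ satisfies (a). Finitely many of the sets $V\cap f^{-1}(D')$ cover $\overline Y$.

**The area bound.** Let $Q\supset T$ be any finite set with $f(Q\setminus T)\subset Q$, and put $\omega=\omega_{\widehat{\mathbb C}\setminus Q}$. By Lemma 4, the sum of nonnegative forms
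$$\eta=\sum_i\mathbf 1_{D_i'}\,\bigl(\omega_{D_i^*\setminus Q}-\omega\bigr)$$
has total mass at most a constant $C$ independent of $Q$.

By (a), $U_i$ misses $T$. Hence $U_i\setminus f^{-1}(Q)$ misses $Q$. Since $f$ maps this set onto $D_i^*\setminus Q$ as a covering, Schwarz–Pick gives $\omega\le f^*\omega_{D_i^*\setminus Q}$ on it. By (b), it follows that $\omega\le f^*(\omega+\eta)$ almost everywhere on $Y$. Integrating and using injectivity, we get
$$\omega(A)+\omega(f(Y))=\omega(Y)\le\int_{f(Y)}(\omega+\eta)\le\omega(f(Y))+C .$$
Since $\omega$ has finite total mass,
$$\omega_{\widehat{\mathbb C}\setminus Q}(A)\le C. \tag{3.1}$$

**Conclusion.** The set $Z=\bigcup_{k\ge0}f^{-k}(T)$ is countable, and $J(f)\subset\overline Z$ by Montel's theorem. Enumerate $Z$. Let $Q_n$ consist of $T$ and the orbits of the first $n$ points of $Z$, each stopped when it reaches $T$. These finite sets increase to $Z$, and (3.1) applies to each of them. Lemma 3, with $\Omega_n=\widehat{\mathbb C}\setminus Q_n$, shows that $A\setminus Z$ is null. Hence $A$ is null. ∎

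### Part (2)

Let $B$ range over a countable base of open sets. The set of points of $E\cap B$ that never return to $B$ is disjoint from all its forward images, so it is null by (1). A point of $E$ outside these null sets returns to each of its neighbourhoods, and is therefore recurrent. ∎

### Part (3)

Put $\Omega=M\setminus P(f)$ and $\Omega_n=f^{-n}(\Omega)$. The sets $\Omega_n$ decrease, and each map $f\colon\Omega_{n+1}\to\Omega_n$ is a covering.

Suppose first that $\Omega$ is not hyperbolic. Then $f\colon\Omega_1\to\Omega$ is a connected covering of degree greater than one, so $\Omega=\mathbb C^*$ after conjugation. Its cover $\Omega_1\subset\Omega$ is not hyperbolic either, so $\Omega_1=\mathbb C^*$. Thus $f(z)=cz^{\pm d}$, and $J(f)$ is a circle, which is null.

Now let $\Omega$ be hyperbolic. We use the classical expansion of its metric; compare [McM, Theorem 3.6]. We have $(f^k)^*\omega_\Omega=\omega_{\Omega_k}$, and by Montel's theorem $J(f)$ misses the interior of $\bigcap_n\Omega_n$.

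Let $B$ be an open disc with $\overline B\subset\Omega$, and let $A$ be the set of recurrent points in $E\cap B$. Each point of $A$ returns to $A$ infinitely often. In particular, it never enters $P(f)$, so $A\subset\bigcap_n\Omega_n$.

The first-return map $R\colon A\to A$ is injective. Indeed, suppose $f^j(x)=f^k(y)$, where $j\le k$ are the first-return times of $x$ and $y$. Then $x=f^{k-j}(y)$ by injectivity, and minimality of $k$ forces $j=k$ and $x=y$.

Fix $n\geq 1$. For $k\ge n$, let $A_k$ be the set of points of $A$ whose $n$th return occurs at time $k$. These sets partition $A$, and their images $f^k(A_k)=R^n(A_k)$ are disjoint subsets of $B$. Therefore
$$\omega_{\Omega_n}(A)\le\sum_{k\ge n}\omega_{\Omega_k}(A_k)=\sum_{k\ge n}\omega_\Omega\bigl(f^k(A_k)\bigr)\le\omega_\Omega(B)<\infty .$$
By Lemma 3, $A$ is null. By (2), so is $E\cap B$. Countably many such discs cover $\Omega$, so $E\setminus P(f)$ is null. ∎

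## 4. Proof of Theorem 2

Let $K\subset J(f)$ be a wandering continuum, and put $K_n=f^n(K)$. Let $L_n$ be the *fill* of $K_n$, that is, the union of $K_n$ and its bounded complementary components. It is a continuum with connected complement, and $\partial L_n\subset K_n$. We need three elementary facts.

**(i)** *A simply connected domain $G\subset\mathbb C$ containing $K_n$ contains $L_n$.* Indeed, $\widehat{\mathbb C}\setminus G$ is connected, contains $\infty$ and misses $K_n$.

**(ii)** *$f(L_n)\subset L_{n+1}$.* Since $f$ is open, the compact set $f(L_n)$ has its boundary in $K_{n+1}$. So it misses the unbounded component of $\mathbb C\setminus K_{n+1}$.

**(iii)** *For $m\ne n$, either $L_m$ and $L_n$ are disjoint, or one of them, say $L_m$, lies in a bounded component of $\mathbb C\setminus K_n$.* If one of $K_m,K_n$ lies in a bounded complementary component of the other, apply (i) to that component. Otherwise, the connected set $L_m$ misses $K_n\supset\partial L_n$ and is not contained in $L_n$, so it misses $L_n$.

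**Lemma 5.** *The fills $L_n$ are pairwise disjoint.*

*Proof.* Suppose not. By (iii), the interior $W$ of some $L_n$ contains some $K_m$, and so meets $J(f)$. By Montel's theorem, the open sets $f^k(W)\subset L_{n+k}$ cover $\mathbb C$ except for at most one point.

Hence every large circle is covered by finitely many fills. By (iii), the maximal ones among these are disjoint compact sets. So one of them contains the circle, and with it the enclosed disc. Thus *every bounded set lies in some $L_k$*. This is impossible for a polynomial, whose Julia set is bounded.

Let $f$ be transcendental, and let $B$ be a closed Euclidean disc containing $S(f)\cup\{f(0)\}$. Every component of $f^{-1}(\mathbb C\setminus B)$ is simply connected [EL, §2]. Indeed, it covers a punctured disc, and the degree is infinite because otherwise $f$ would have a pole at infinity.

Choose in turn an index $m$ with $B\subset L_m$, a point $a$ with $f(a)\notin L_m$, and an index $k$ with $0,a\in L_k$. Then $L_{k+1}$ contains both $f(0)\in L_m$ and $f(a)\notin L_m$. By (iii), $L_m$ lies in a bounded component of $\mathbb C\setminus K_{k+1}$, so $K_{k+1}$ misses $B$.

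Thus $K_k$ lies in a component of $f^{-1}(\mathbb C\setminus B)$. By (i), so does $L_k$. This contradicts $0\in L_k$ and $f(0)\in B$. ∎

Since $S(f)$ is finite, Lemma 5 gives $N$ such that $L_{n+1}\cap S(f)=\emptyset$ for all $n\ge N$. For such $n$, join the points of $S(f)$ to $\infty$ by arcs avoiding $L_{n+1}$. In the complement of these arcs, the component $G$ containing $L_{n+1}$ is simply connected and contains no singular value. So $f$ is injective on each component of $f^{-1}(G)$, and hence on the connected set $K_n$.

The images $K_{n+1}$ are pairwise disjoint, so $f$ is injective on $E=\bigcup_{n\ge N}K_n$. By Theorem 1(1), $K_N=E\setminus f(E)$ is null. Hence $K\subset f^{-N}(K_N)$ is null. ∎

## 5. Remarks

**A weaker hypothesis.** Bounded orbits were used only to find the finite cover. Let $f$ be entire, and let $S'$ be the set of accumulation points of $S(f)$ in $\widehat{\mathbb C}$. Theorem 1 remains true if the boundedness hypothesis is replaced by the following:

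> For no $z\in E$ does the sequence $\bigl(f^n(z),f^{n+1}(z)\bigr)$ accumulate on $\{\infty\}\times S'$.

To see this, split $A$ into countably many pieces so that, for each piece, the graph of $f|_Y$ has positive distance from $\{\infty\}\times S'$. Then $Y=Y_1\cup Y_2$, where $\overline{f(Y_1)}$ misses $S'$ and $Y_2$ is bounded. Apply the first construction of the cover to the compact set $\overline{f(Y_1)}\subset\widehat{\mathbb C}$, and the second to $\overline{Y_2}$. The rest of the proof is unchanged.

In particular, no assumption on orbits is needed when $S'$ lies in the Fatou set. This is the class for which Ye [Ye] excludes wandering domains.

**Finite type alone.** A reader who wants only Theorem 2, and accepts Gauss–Bonnet, may replace Lemma 4 and the finite cover by Ye's original count. Put $F=S(f)\cup f(T)\cup\{\infty\}$ and take $\eta=\omega_{\widehat{\mathbb C}\setminus(Q\cup F)}-\omega$, which has mass at most $2\pi|F|$. That count is unavailable in infinite type, whereas Lemma 4 suffices in every case.
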